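\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\CP}{{\mathbb C}{\mathbb P}}
\newcommand{\E}{{\mathbf E}\,}
\newcommand{\sqrtn}{\sqrt{N}}
\renewcommand{\d}{\partial}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ddbar}{\partial\dbar}
\newcommand{\gcal}{\mathcal{G}}
\newcommand{\lcal}{\mathcal{L}}
\newcommand{\ccal}{\mathcal{C}}
\newcommand{\Li}{\operatorname{Li}_2}

\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{lem}[theo]{{\sc Lemma}}
\newenvironment{rem}{\medskip\noindent{\it Remark:\/} }{\medskip}

\title[Coherent states and correlations between zeros]
{A coherent state approach to universality of correlations between zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bleher, Shiffman and Zelditch that the
$n$-point correlation currents of the zeros of a Gaussian random section of
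$L^N$, for a positive line bundle $L$, have a universal scaling limit. We obtain
the error term $O(1/\sqrtn)$ in the sense of currents everywhere, diagonals
included, and with all derivatives away from the diagonals. No asymptotics of the
Szeg\H{o} kernel are assumed. The proof rests on the mean value property,
H\"ormander's $\lcal^2$ estimate and H\"older's inequality.
\end{abstract}

\maketitle

\section*{Introduction}

Let $(L,h)$ be a positive Hermitian holomorphic line bundle over a compact complex
manifold $M$ of dimension $m$, and let $s$ be a Gaussian random holomorphic section
of $L^N$. The joint statistics of its zero divisor at $n$ points are recorded by the
{\it correlation current} $\vec K^N_n$ on $M^n$ (see \S\ref{CC}). Bleher, Shiffman
and Zelditch \cite{BSZ1} showed that when a neighborhood of a point is magnified by
the factor $\sqrtn$, these currents tend to a limit that remembers only $m$ and $n$.
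The purpose of this note is to prove their theorem in a simpler way. We write
$\gcal^m_n\subset\C^{mn}$ for the set of $n$-tuples of distinct points of $\C^m$.

\bigskip
\noindent{\sc Main Theorem.} {\it For all $m,n\ge1$ there is a current
$\vec K^\infty_n$ of bidegree $(n,n)$ on $\C^{mn}$, smooth on $\gcal^m_n$, with the
following property. Let $(L,h)\to M$ be as above, let $z^0\in M$, and take any
holomorphic coordinates centered at $z^0$ in which
$\Theta_h|_{z^0}=\ddbar|z|^2$. Then the error
$$\mathcal R_N=\vec K^N_n\left(\frac{z^1}{\sqrtn},\dots,\frac{z^n}{\sqrtn}\right)
-\vec K^\infty_n(z^1,\dots,z^n)$$
is $O(1/\sqrtn)$. More precisely, let $A\subset\C^{mn}$ be compact and let
$N\ge N_0(A)$.
\begin{enumerate}
\item[(i)] For every test form $\Phi$ supported in $A$,
$|(\mathcal R_N,\Phi)|\le C_A\|\Phi\|_{\ccal^{2n}}/\sqrtn$.
\item[(ii)] If $A\subset\gcal^m_n$, then $\mathcal R_N$ is smooth near $A$, and for
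every $k\ge0$ its derivatives of order $k$ are bounded on $A$ by $C_{A,k}/\sqrtn$.
\end{enumerate}}
\bigskip

The earlier proofs have two stages. One first establishes the near-diagonal
asymptotics of the Szeg\H{o} kernel. This was done in \cite{BSZ2} with the parametrix
of Boutet de Monvel and Sj\"ostrand \cite{BS}, and later by other methods in
\cite{DLM,BBS,HKSX}. One then passes from the kernel to the zeros. In \cite{BSZ1}
this is done with the Poincar\'e-Lelong formula, an expansion into $2^n$ terms and
the Gram-Schmidt process. In \cite{BSZ2} a Kac-Rice formula gives the correlation
functions off the diagonals; see \cite{FY} for a recent use of that route. Both
arguments get their error terms from the invertibility of a covariance matrix, which
fails on the diagonals. Soft arguments as in \cite{Sh} give convergence of the zeros
in law, without a rate.

We compare {\it vectors} instead of kernels. The value of $s$ at a point is the inner
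product of $s$ with a coherent state. We show that the coherent states of $L^N$ are
within $O(1/\sqrtn)$, in norm, of the exponentials $e^{z\cdot\bar w}$ (Lemma
\ref{coherent}). The proof is to write down a compactly supported section that
reproduces holomorphic sections {\it exactly}, and to apply H\"ormander's estimate
once. The correlation current has a potential which is a Lipschitz function of $n$
coherent states, whether or not they are linearly independent, and a smooth function
of their inner products when they are independent (Lemma \ref{gauss}). These two facts
give (i) and (ii), respectively. Thus we need no parametrix, no a priori bound for the
kernel, no splitting into terms and no Gram-Schmidt process.

Several of the ingredients have a history. The potential, and the fact that it depends
only on inner products, come from \cite{BSZ1}, following the case $n=1$ in \cite{SZ1}.
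Cutting off a model section and correcting it by H\"ormander's estimate is Tian's peak
section method \cite{Ti}. Writing a Bergman kernel as the projection of a bump
function, by the mean value property, goes back to Kerzman \cite{Ke}. The closest
precedents for Lemma \ref{coherent} are the local reproducing kernels of
Berman-Berndtsson-Sj\"ostrand \cite{BBS} and of Hezari-Kelleher-Seto-Xu \cite{HKSX},
the latter built by perturbing the same Bargmann-Fock model. Those kernels yield
complete expansions, but they reproduce only up to an error, which has to be
estimated. The shortcuts taken here are to remove that error by a non-holomorphic
factor, and to carry the resulting norm estimate directly over to the zeros.

\section{Notation}

Inner products are linear in the first argument. Constants $C$ never depend on $N$,
and $N$ is always taken sufficiently large.

\subsection{Complex geometry}

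If $e_L$ is a local holomorphic frame, the curvature of $h$ is
$\Theta_h=-\ddbar\log\|e_L\|_h^2$. We use the K\"ahler form
$\omega=\frac i2\Theta_h$, the volume form $dV_M=\omega^m/m!$, and the inner product
\begin{equation}\label{inner}
\langle\sigma_1,\sigma_2\rangle=\frac{N^m}{\pi^m}\int_M h^N(\sigma_1,\sigma_2)\,dV_M
\end{equation}
on $\lcal^2(M,L^N)$, and likewise on forms with values in $L^N$. Let $P_N$ be the
orthogonal projection onto the space $H^0(M,L^N)$ of holomorphic sections.

We quote two classical results. The first is the Poincar\'e-Lelong formula
\cite[p.~388]{GH}: the current of integration over the divisor of a holomorphic
function $f\not\equiv0$ is $\frac i\pi\ddbar\log|f|$.

The second is H\"ormander's estimate \cite{Ho}, in the form given in
\cite[Ch.~VIII]{De}. If $F$ is a Hermitian holomorphic line bundle on a compact
K\"ahler manifold $(M,\omega)$ with $i\Theta_F\ge c\,\omega$, $c>0$, then every smooth
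$\dbar$-closed $F$-valued $(m,1)$-form $\alpha$ equals $\dbar u$ for some $u$ with
$\|u\|^2\le c^{-1}\|\alpha\|^2$. For $F=L^N\otimes K_M^{-1}$ we have
$i\Theta_F=2N\omega+\operatorname{Ric}\omega\ge N\omega$ when $N$ is large. Take
$\alpha=\dbar\sigma$, where $\sigma$ is any smooth section of $L^N$. Then $\sigma-u$
is holomorphic, so
\begin{equation}\label{hormander}
\|\sigma-P_N\sigma\|^2\le\frac1N\,\|\dbar\sigma\|^2 .
\end{equation}

\subsection{Gaussian vectors and random sections}\label{random}

The {\it standard Gaussian vector} of a finite dimensional Hermitian space is
$\xi=\sum c_jS_j$, where $\{S_j\}$ is an orthonormal basis and the $c_j$ are
independent with density $\frac1\pi e^{-|c|^2}$ on $\C$. For a vector $v$, the variable
$\langle\xi,v\rangle$ has the law of $\|v\|c_1$. For vectors $v_1,\dots,v_n$, the
variables $\langle\xi,v_p\rangle$ are jointly complex Gaussian. Their joint law is
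determined by their covariance, which is the Gram matrix
$\Delta_{pq}=\langle v_q,v_p\rangle$.

The random section $s$ is the standard Gaussian vector of $H^0(M,L^N)$. The factor
$N^m/\pi^m$ in (\ref{inner}), which is absent from \cite{BSZ1}, multiplies $s$ by a
constant and so has no effect on its zeros.

\subsection{Correlation currents}\label{CC}

Let $Z_s$ be the current of integration over the divisor of $s$. The $n$-point
correlation current is the expectation
$$\vec K^N_n=\E\big(Z_s(z^1)\otimes\cdots\otimes Z_s(z^n)\big).$$
As in \cite{BSZ1}, $\vec K^N_n(z^1/\sqrtn,\dots,z^n/\sqrtn)$ denotes the pushforward of
this current, in the given coordinates, under dilation by $\sqrtn$.

\subsection{The Bargmann-Fock model}

With $dz$ denoting Lebesgue measure on $\C^m$, put
$$d\gamma=\pi^{-m}e^{-|z|^2}dz,\qquad \kappa_w(z)=e^{z\cdot\bar w}\quad(w\in\C^m).$$
The functions $\kappa_w\in\lcal^2(\gamma)$ are the coherent states of the model. A
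Gaussian integration gives $\langle\kappa_w,\kappa_z\rangle=e^{z\cdot\bar w}$.

\section{Scaling}

Write $x$ for the given coordinates at $z^0$, and $z=\sqrtn\,x$ for the scaled ones.
Multiplying a local frame by the exponential of a holomorphic polynomial of degree at
most two, we get a frame $e_L$ for which
$$\|e_L\|_h^2=e^{-|x|^2-r(x)},\qquad r(x)=O(|x|^3).$$
Also $dV_M=J(x)\,dx$ with $J(0)=1$. Fix $\delta>0$ so small that the closure of
$U=\{|x|<2\delta\}$ lies in the domain of the chart and the frame, and that
$|r|\le\frac12|x|^2$ and $|\log J|\le1$ on $U$.

Over $U$ we write a section of $L^N$ as $\sigma=g(\sqrtn\,x)\,e_L^{\otimes N}$. We call
the function $g$ on the ball $B_N=\sqrtn\,U$ the {\it representative} of $\sigma$. The
representative of a holomorphic section $s$ is denoted $f_s$. A change of variables
gives
\begin{equation}\label{norm}
\frac{N^m}{\pi^m}\int_U\|\sigma\|^2_{h^N}\,dV_M=\int_{B_N}|g|^2e^{-\psi}\,d\gamma,
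\qquad
\psi(z)=N\,r\Big(\frac z{\sqrtn}\Big)-\log J\Big(\frac z{\sqrtn}\Big).
\end{equation}
Since $r$ vanishes to third order at $0$ and $\log J(0)=0$, we have on all of $B_N$
\begin{equation}\label{psi}
|\psi|\le1+\tfrac12|z|^2,\qquad |\psi|+|d\psi|\le\frac{C(1+|z|)^3}{\sqrtn}.
\end{equation}

By (\ref{norm}), the map $\sigma\mapsto ge^{-\psi/2}$ is an isometry from
$\lcal^2(U,L^N)$ to $\lcal^2(B_N,\gamma)$. Take its direct sum with any linear isometry
of the separable space $\lcal^2(M\setminus U,L^N)$ into the infinite dimensional space
$\lcal^2(\C^m\setminus B_N,\gamma)$. The result is a linear isometry
$$T_N:\lcal^2(M,L^N)\longrightarrow\lcal^2(\C^m,\gamma).$$

\subsection{Scaling limit of the coherent states}

\begin{lem}\label{coherent}
There are constants $a_N>0$ and sections $v^N_w\in H^0(M,L^N)$, $|w|\le\delta\sqrtn$,
such that
\begin{enumerate}
\item[(a)] $\langle s,v^N_w\rangle=a_Nf_s(w)$ for all $s\in H^0(M,L^N)$;
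\item[(b)] for each $R>0$, $\ \|T_Nv^N_w-\kappa_w\|\le C_R/\sqrtn$ when $|w|\le R$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a smooth radial function $0\le\chi\le1$ that has compact support in
$\{|x|<\delta\}$ and equals $1$ near $0$. Put $\chi_w(z)=\chi\big((z-w)/\sqrtn\big)$,
which has compact support in $B_N$. Let $\sigma_w$ be the smooth section of $L^N$,
supported in $U$, with representative
$$g_w=\chi_w\,e^{\psi}\,\kappa_w,$$
and let $v^N_w=P_N\sigma_w$.

(a) The factor $e^\psi$ cancels the weight in (\ref{norm}). Substituting $z=w+u$, so
that $\bar z\cdot w-|z|^2=-u\cdot\bar w-|u|^2$, we find
$$\langle s,v^N_w\rangle=\langle s,\sigma_w\rangle
=\int f_s\,\chi_w\,\overline{\kappa_w}\,d\gamma
=\int f_s(w+u)\,e^{-u\cdot\bar w}\,\chi\Big(\frac u{\sqrtn}\Big)\,d\gamma(u).$$
This is the integral of a holomorphic function of $u$ against a radial measure. By the
mean value property it equals $a_Nf_s(w)$, where $a_N=\int\chi(u/\sqrtn)\,d\gamma(u)>0$.

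(b) Let $|w|\le R$. Since $\chi(0)=1$ and $d\chi$ is bounded, we have
$|\chi_w-1|+|d\chi_w|\le C_R(1+|z|)/\sqrtn$ on $\C^m$. Now
\begin{align*}
T_N\sigma_w-\kappa_w&=\big[\chi_w(e^{\psi/2}-1)+(\chi_w-1)\big]\kappa_w,\\
e^{-\psi/2}\,\dbar g_w&=e^{\psi/2}\big[\dbar\chi_w+\chi_w\dbar\psi\big]\kappa_w,
\end{align*}
where the terms containing $\psi$ are read as $0$ outside $B_N$. By (\ref{psi}) and the
inequality $|e^t-1|\le|t|e^{|t|}$, both expressions are bounded pointwise by
$$\frac{C_R}{\sqrtn}\,(1+|z|)^3\,e^{|z|^2/4+R|z|}.$$
Hence both have norm $O(1/\sqrtn)$ in $\lcal^2(\gamma)$. Passing from $x$-derivatives
to $z$-derivatives produces a factor $\sqrtn$, and $\omega$ is comparable to the
Euclidean metric on $U$. So (\ref{hormander}) and (\ref{norm}) give
$$\|v^N_w-\sigma_w\|^2\le\frac1N\|\dbar\sigma_w\|^2
\le C\int_{B_N}|\dbar g_w|^2e^{-\psi}\,d\gamma\le\frac{C_R}{N}.$$
Finally,
$\|T_Nv^N_w-\kappa_w\|\le\|v^N_w-\sigma_w\|+\|T_N\sigma_w-\kappa_w\|$.
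\end{proof}

\section{Universality}

For nonzero vectors $v_1,\dots,v_n$ in a Hilbert space, define
\begin{equation}\label{G}
G(v_1,\dots,v_n)=\E\prod_{p=1}^n\log|\langle\xi,v_p\rangle|,
\end{equation}
where $\xi$ is the standard Gaussian vector of a finite dimensional subspace containing
them. By \S\ref{random}, $G$ depends only on the Gram matrix $\Delta$. It is therefore
independent of the subspace and unchanged by linear isometries.

\begin{lem}\label{gauss}
{\rm(a)} Suppose that $v_1,\dots,v_n$ and $v'_1,\dots,v'_n$ have norms in $[1/b,b]$.
Then, with $C=C(n,b)$, the product in {\rm(\ref{G})} has $\lcal^1$ norm at most $C$, and
$$|G(v_1,\dots,v_n)-G(v'_1,\dots,v'_n)|\le C\sum_p\|v_p-v'_p\|.$$

{\rm(b)} There is a smooth function $\Gamma$ on the positive definite Hermitian
$n\times n$ matrices such that $G(v_1,\dots,v_n)=\Gamma(\Delta)$ whenever the $v_p$ are
linearly independent.
\end{lem}

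\begin{proof}
(a) Take $\xi$ in the span of all $2n$ vectors, and put $X_p=\langle\xi,v_p\rangle$,
$X'_p=\langle\xi,v'_p\rangle$. These variables have the laws of $\|v_p\|c_1$ and
$\|v'_p\|c_1$, and $X_p-X'_p$ has the law of $\|v_p-v'_p\|c_1$. Since $|c|^{-3/2}$ is
integrable near $0\in\C$, we get
$$\big\|\log|X_p|\big\|_{\lcal^{3n}}\le C,\qquad
\|1/X_p\|_{\lcal^{3/2}}\le C,\qquad
\|X_p-X'_p\|_{\lcal^{3n}}\le C\|v_p-v'_p\|,$$
and the first two bounds also hold for $X'_p$. The first bound and H\"older's
inequality give the $\lcal^1$ estimate. For the Lipschitz estimate we change one vector
at a time, so we may assume that $v_p=v'_p$ for $p\ge2$. The difference to be estimated
is then at most
$$\E\left[\Big(\frac1{|X_1|}+\frac1{|X'_1|}\Big)\,|X_1-X'_1|\,
\prod_{p=2}^n\big|\log|X_p|\big|\right],$$
because $|\log t-\log t'|\le|t-t'|/\min(t,t')$. Apply H\"older's inequality with
exponent $3/2$ for the first factor and $3n$ for each of the other $n$ factors.

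(b) When $\Delta$ is invertible, the vector $(X_1,\dots,X_n)$ has a density, and $G$
equals
\begin{equation}\label{Gamma}
\Gamma(\Delta)=\int_{\C^n}\log|\zeta_1|\cdots\log|\zeta_n|\;
\frac{e^{-\langle\Delta^{-1}\zeta,\zeta\rangle}}{\pi^n\det\Delta}\,d\zeta .
\end{equation}
Each $\Delta$-derivative of the density is $O(e^{-\varepsilon|\zeta|^2})$ for some
$\varepsilon>0$, locally uniformly in $\Delta$. We may therefore differentiate under the
integral sign any number of times.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Define
$$G_\infty=G(\kappa_{z^1},\dots,\kappa_{z^n}),\qquad
D=\Big(\frac i\pi\Big)^n\d_{z^1}\dbar_{z^1}\cdots\d_{z^n}\dbar_{z^n},\qquad
\vec K^\infty_n=DG_\infty .$$
The function $G_\infty$ is continuous on $\C^{mn}$ by Lemma \ref{gauss}(a), so
$\vec K^\infty_n$ is a current. It depends only on $m$ and $n$.

Choose $R$ so that $A$ lies in $\Omega=\{|z^p|<R,\ 1\le p\le n\}$. Since
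$\|\kappa_w\|=e^{|w|^2/2}$, Lemma \ref{coherent}(b) shows that for large $N$ the norms of
$\kappa_w$ and $v^N_w$, $|w|\le R$, lie in a fixed interval $[1/b,b]$. By Lemma
\ref{coherent}(a),
$$G_N:=G(v^N_{z^1},\dots,v^N_{z^n})=\E\prod_{p=1}^n\log|a_Nf_s(z^p)|
\qquad\mbox{on }\Omega.$$
By the Poincar\'e-Lelong formula, applying $D$ to the product on the right gives almost
surely the scaled current $Z_s\otimes\cdots\otimes Z_s$. The $\lcal^1$ bound in Lemma
\ref{gauss}(a) lets us use Fubini's theorem to exchange the expectation with the pairing
against a test form. Thus the scaled correlation current is $DG_N$, and
\begin{equation}\label{remainder}
\mathcal R_N=D(G_N-G_\infty)\qquad\mbox{on }\Omega .
\end{equation}

(i) As $T_N$ is an isometry, Lemmas \ref{gauss}(a) and \ref{coherent}(b) give
$$|G_N-G_\infty|
=\big|G(T_Nv^N_{z^1},\dots,T_Nv^N_{z^n})-G(\kappa_{z^1},\dots,\kappa_{z^n})\big|
\le\frac{C_R}{\sqrtn}$$
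on all of $\Omega$. Moving the $2n$ derivatives in (\ref{remainder}) onto $\Phi$ proves
(i).

(ii) Expanding in an orthonormal basis $\{S_j\}$ of $H^0(M,L^N)$, we see that
$$\langle v^N_w,v^N_z\rangle=a_N^2\sum_jf_{S_j}(z)\,\overline{f_{S_j}(w)}$$
is holomorphic in $(z,\bar w)$. By Lemma \ref{coherent}(b) it differs from
$\langle\kappa_w,\kappa_z\rangle=e^{z\cdot\bar w}$ by $O(1/\sqrtn)$, uniformly on compact
sets. The Cauchy estimates give the same bound for every derivative. So the Gram
matrices
$$\Delta_N=\big(\langle v^N_{z^q},v^N_{z^p}\rangle\big),\qquad
\Delta_\infty=\big(e^{z^p\cdot\bar z^q}\big)$$
satisfy $\Delta_N-\Delta_\infty=O(1/\sqrtn)$ in $\ccal^l(\overline\Omega)$ for every $l$.

If the points $z^p$ are distinct, the $\kappa_{z^p}$ are eigenfunctions of a generic
constant vector field $\sum\lambda_j\,\d/\d z_j$ with distinct eigenvalues
$\lambda\cdot\bar z^p$, and so are linearly independent. Hence $\Delta_\infty$ is positive
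definite on $\gcal^m_n$, and $G_\infty=\Gamma(\Delta_\infty)$ and $\vec K^\infty_n$ are
smooth there.

Now let $A\subset\gcal^m_n$. On a neighborhood of $A$, and for large $N$, the segments
from $\Delta_\infty$ to $\Delta_N$ stay in one compact set of positive definite matrices.
By Lemma \ref{gauss}(b) and the chain rule, the function
$$G_N-G_\infty=\int_0^1d\Gamma\big((1-t)\Delta_\infty+t\Delta_N\big)
[\Delta_N-\Delta_\infty]\,dt$$
is smooth near $A$, and its derivatives of order at most $k+2n$ are $O(1/\sqrtn)$ on
$A$. By (\ref{remainder}), this proves (ii).
\end{proof}

\begin{rem}
Each $\vec K^N_n$ is an average of currents of integration over analytic sets, so it is
a positive current. The limit $\vec K^\infty_n$ is therefore positive too, and in
particular has order $0$.
\end{rem}

\section{Explicit formulae}

We close by identifying the limit for $n\le2$ and examining the error term. Nothing in
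this section was used above.

\subsection{One and two points}

For $n=1$ we have $G_\infty=\frac12|z|^2+\mbox{const}$, so
$\vec K^\infty_1=\frac i{2\pi}\ddbar|z|^2$. For $n=2$, a computation of Shiffman and
Zelditch \cite[\S3]{SZ2} (see also \cite[\S4]{BSZ1}) gives, for unit vectors $u$ and $u'$,
\begin{equation}\label{dilog}
G(u,u')=\mbox{const}+\tfrac14\Li\big(|\langle u,u'\rangle|^2\big),\qquad
\Li(t)=\sum_{j\ge1}\frac{t^j}{j^2}.
\end{equation}
Dividing $\kappa_z$ and $\kappa_w$ by their norms, we see that $G_\infty(z,w)$ equals
$\frac14|z|^2|w|^2+\frac14\Li(e^{-|z-w|^2})$ plus functions of $z$ or $w$ alone. Thus
$$\vec K^\infty_2(z,w)=\frac i{2\pi}\ddbar|z|^2\wedge\frac i{2\pi}\ddbar|w|^2
-\frac1{4\pi^2}\,\d_z\dbar_z\d_w\dbar_w\Li\big(e^{-|z-w|^2}\big),$$
which is the pair correlation current of \cite{BSZ1}.

The derivative of $\Li$ is unbounded as $t\to1$. So (\ref{dilog}) shows that $G$,
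although Lipschitz in the vectors, is not Lipschitz in their inner products. This is why
Lemma \ref{coherent} is stated for vectors.

\subsection{The rate of convergence}

The order $1/\sqrtn$ cannot be improved for general coordinates. Take $M=\CP^1$ and
$L=\mathcal O(1)$ with the Fubini-Study metric, so that $\vec K^N_1=\frac N\pi\omega$ by
$\operatorname{SU}(2)$-invariance. Choose the coordinate $x$ so that the usual affine
coordinate is $x+x^2$. Then
$$\vec K^N_1\Big(\frac z{\sqrtn}\Big)
=\Big(1+\frac{4\operatorname{Re}z}{\sqrtn}+O\Big(\frac1N\Big)\Big)\,
\frac i{2\pi}\,dz\wedge d\bar z .$$

In Bochner coordinates, on the other hand, the frame can be chosen with $r=O(|x|^4)$,
and then $\log J=O(|x|^2)$. The second bound in (\ref{psi}) improves to $C(1+|z|)^4/N$.
Since $\chi$ is constant near $0$, we also have
$|\chi_w-1|+|d\chi_w|\le C_R(1+|z|)^2/N$. The same proof then gives the Main Theorem with
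$1/N$ in place of $1/\sqrtn$. This matches the known vanishing of the $N^{-1/2}$ term of
the kernel in these coordinates \cite[Theorem~1.1]{HKSX}.

\end{document}
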